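\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tef}{transcendental entire function}
\newcommand{\qfor}{\quad\text{for }}
\newcommand{\mt}{\widetilde{m}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Iterating the minimum modulus]{Iterating the minimum modulus: best constants and necessary and sufficient growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(r)$ and $M(r)$ be the minimum and maximum modulus of a {\tef}. Nicks, Rippon and Stallard proved that $m^n(r)\to\infty$, for some $r>0$, if $r^{-1/2}\log M(r)$ falls by a factor of~$4$ over certain intervals. We find the best constants in this result and show that a polynomially small fall can be enough. We then determine the regularly varying functions $\Phi$ of index $1/2$ for which $\log M\sim\Phi$ forces the same conclusion, and the growth rates $\Phi$ of finite order, with no regularity assumed, for which $\log M\asymp\Phi$ does so.
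\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a {\tef}, and write $M(r)=M(r,f)$ and $m(r)=m(r,f)$ for the largest and smallest values of $|f|$ on $\{z:|z|=r\}$. This paper is about the growth conditions which guarantee that the iterates of the real function $m$ satisfy
\begin{equation}\label{prop}
m^n(r)\to\infty\ \text{ as } n\to\infty,\ \text{ for some } r>0.
\end{equation}
Osborne, Rippon and Stallard \cite[Theorem~2.1]{ORS} showed that \eqref{prop} is equivalent to
\begin{equation}\label{equiv}
\mt(R):=\max_{0\le t\le R}m(t)>R,\qfor\text{all sufficiently large }R.
\end{equation}

Interest in \eqref{prop} comes from the escaping set $I(f)=\{z:f^n(z)\to\infty\}$. Eremenko's conjecture \cite{E}, that $I(f)$ has no bounded components, is now known to be false in general \cite{MRW}. However, if $f$ has finite order, is real on the real axis, has only real zeros and satisfies \eqref{prop}, then $I(f)$ is connected, and is indeed a spider's web \cite[Theorem~1.1]{NRS1}. So each sufficient condition below gives this conclusion for such functions.

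Property \eqref{prop} holds when the order is less than $1/2$, by \cite[Theorem~1.1]{ORS}, and fails for $\cos\sqrt z$. Put
\[
h(r)=\frac{\log M(r)}{r^{1/2}},
\]
so that $f$ has \emph{order at most $1/2$, minimal type}, if $h(r)\to0$ as $r\to\infty$. Nicks, Rippon and Stallard found that \eqref{prop} can fail in this class, and they proved the following positive result \cite[Theorem~1.2]{NRS2}.

\begin{theorem}\label{old}
Let $f$ have order at most $1/2$, minimal type. If for each large $r$ there is $s\in(0,r)$ with $M(s)\ge r^2$ and $h(r)\le\frac14h(s)$, then \eqref{prop} holds.
\end{theorem}

It is natural to ask for the best constants here, and whether some condition of this kind is necessary. We answer both questions. For $c,\alpha>0$, we say that $f$ satisfies \emph{condition} $\mathrm C(c,\alpha)$ if for each sufficiently large $r$ there is $s\in(0,r)$ such that
\begin{equation}\label{cond}
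\frac{\log M(r)}{r^{1/2}}\le c\,\frac{\log\left(M(s)/r^{\alpha}\right)}{s^{1/2}}.
\end{equation}
The condition weakens as $c$ increases or $\alpha$ decreases, and the hypothesis of Theorem~\ref{old} implies $\mathrm C(1/2,1)$. Our main result identifies all the pairs $(c,\alpha)$ that suffice.

\begin{theorem}\label{main}
Let $f$ be a {\tef} satisfying $\mathrm C(c,\alpha)$. Then \eqref{prop} holds in each of the following cases:
\begin{itemize}
\item[(a)] $c<1$ and $\alpha\ge1$;
\item[(b)] $c=1$ and $\alpha>2$;
\item[(c)] $c=1$, $\alpha=2$ and $f$ has order at most $1/2$, minimal type.
\end{itemize}
For every other pair $(c,\alpha)$ there is a real {\tef} of order $1/2$, minimal type, with only real zeros, that satisfies $\mathrm C(c,\alpha)$ but not \eqref{prop}.
\end{theorem}

If $M(s)\ge r^K$, then $\log(M(s)/r)\ge(1-1/K)\log M(s)$. So part~(a) has the following consequence.

\begin{corollary}\label{cor}
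Let $K>1$ and $0<c<1-1/K$. Suppose that for each large $r$ there is $s\in(0,r)$ such that
\begin{equation}\label{condK}
M(s)\ge r^K\quad\text{and}\quad h(r)\le c\,h(s).
\end{equation}
Then \eqref{prop} holds.
\end{corollary}

{\it Remarks.} 1. Thus $1/4$ can be replaced in Theorem~\ref{old} by any number less than $1/2$. The proof in \cite{NRS2} compares $M$ on two circles by an estimate of Beurling. Using instead the sharp two-circle estimate, the Milloux--Schmidt inequality (see \cite{HKN}), would give only $\pi/8$.

2. In parts (b) and (c), $h$ need not fall by any fixed factor. For instance, \eqref{prop} holds if $M(4r)\le M(r)^2/r^{\beta}$ for large $r$, where $\beta>2$; see Corollary~\ref{doubling}.

\smallskip
A single construction shows that Corollary~\ref{cor} fails at the endpoint, and that the exponent $2$ in Theorem~\ref{main} cannot be lowered.

\begin{example}\label{ex}
Let $K>1$ and $1<\alpha<2$. There is a real {\tef} of order $1/2$, minimal type, with only real zeros, that satisfies both $\mathrm C(1,\alpha)$ and the hypothesis of Corollary~\ref{cor} with $c=1-1/K$, but not \eqref{prop}.
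\end{example}

We turn to necessary and sufficient conditions. A positive continuous function $\ell$ on $[1,\infty)$ is \emph{slowly varying} if $\ell(yr)/\ell(r)\to1$ as $r\to\infty$, for each $y>0$.

\begin{theorem}\label{regular}
Let $\Phi(r)=r^{1/2}\ell(r)$, where $\ell$ is slowly varying. The following are equivalent:
\begin{itemize}
\item[(a)] every entire function with $\log M(r)\sim\Phi(r)$ satisfies \eqref{prop};
\item[(b)] every real entire function with only negative zeros and $\log M(r)\sim\Phi(r)$ satisfies \eqref{prop};
\item[(c)] there exists $c<1$ such that, for each large $R$, there are $s<r\le R$ with
\[
\Phi(s)\ge\log R\quad\text{and}\quad\ell(r)\le c\,\ell(s).
\]
\end{itemize}
\end{theorem}

To illustrate this, define $\log^*r=r$ for $0\le r\le1$ and $\log^*r=1+\log^*(\log r)$ for $r>1$. If $\Phi(s)=\log R$, then $s=(\log R)^{2+o(1)}$, so $\log^*s=\log^*R-1+o(1)$. Hence (c) holds for $\ell(r)=\theta^{\log^*r}$, for every $\theta\in(0,1)$, but fails for $\ell(r)=1/\log^*r$.

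If growth is prescribed up to constant factors, then no regularity is needed. We write $A\asymp B$ if $A/B$ eventually lies between two positive constants.

\begin{theorem}\label{general}
Let $\Phi(r)=\log M(r,f_0)$, where $f_0$ is any {\tef} of finite order. Every entire function with $\log M(r)\asymp\Phi(r)$ satisfies \eqref{prop} if and only if, given $c,K>0$, for each large $R$ there are $s<r\le R$ with
\[
\Phi(s)\ge K\log R\quad\text{and}\quad\frac{\Phi(r)}{r^{1/2}}\le c\,\frac{\Phi(s)}{s^{1/2}}.
\]
\end{theorem}

The sufficiency here follows from the argument of \cite{NRS2}; the necessity is the new part. We do not have a criterion for the relation $\log M\sim\Phi$ when $\Phi$ is irregular, and we do not know whether minimal type is needed in Theorem~\ref{main}(c).

Section~\ref{positive} contains the proof of the positive part of Theorem~\ref{main}. The polynomials used in our constructions are described in Section~\ref{polys}, and Example~\ref{ex} is proved in Section~\ref{exproof}. In Section~\ref{regproof} we prove Theorem~\ref{regular} and complete the proof of Theorem~\ref{main}, and in Section~\ref{genproof} we prove Theorem~\ref{general}. The letter $C$ denotes positive constants which may change from line to line.

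\section{Proof of Theorem~\ref{main}, parts (a)--(c), and a special case}\label{positive}

We start from an integral inequality that goes back to Kjellberg \cite{K}; see also Ess\'en \cite{Es}. We include its short proof. Put
\[
L(s,t)=\frac{2}{\pi^2}\,\frac{s\log(t/s)}{t^2-s^2}>0,\qfor s,t>0.
\]

\begin{lemma}\label{Kj}
We have $\int_0^\infty L(s,t)\,dt=\frac12$ and $\int_0^\infty L(s,t)t^{1/2}\,dt=s^{1/2}$. If $f$ is a {\tef} of order less than $1$, then
\[
\log M(s)\le\int_0^\infty L(s,t)\left(\log M(t)+\log m(t)\right)dt,\qfor s>0.
\]
\end{lemma}

\begin{proof}
Let $P(s,t)=2s/(\pi(s^2+t^2))$, so that $L(s,t)=\frac12\int_0^\infty P(s,y)P(y,t)\,dy$. By the Poisson formula for a half-plane, integration against $P(s,t)\,dt$ fixes the functions $1$ and $\log t$, multiplies $t^{1/2}$ by $\sqrt2$, sends $\log|1-t^2/a^2|$ to $\log(1+s^2/a^2)$, and sends $\log(1+t^2/a^2)$ to $2\log(1+s/a)$, for $a>0$. This gives the first two identities.

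Write $f(z)=bz^p\prod(1-z/a_j)$ and put $F(z)=|b|z^p\prod(1+z/|a_j|)$. The same formulas give
\[
\log F(s)=\int_0^\infty L(s,t)\log|F(t)F(-t)|\,dt.
\]
Termwise integration is valid because the integral of $L(s,t)\left|\log|1-t^2/a^2|\right|$ is $O(a^{-1}\log a)$ as $a\to\infty$. Now $M(s)\le F(s)$. Also, if $|z|=t$ and $|f(z)|=m(t)$, then $m(t)M(t)\ge|f(z)f(-z)|\ge|F(t)F(-t)|$. The result follows.
\end{proof}

Applying this inequality at a suitable extremal point gives a maximum principle which loses no constant factor.

\begin{lemma}\label{maxp}
Let $f$ be a {\tef} of order less than $1$, let $0<r\le R$, and suppose that $\lambda\ge\log\mt(R)$ and $\lambda>\log|f(0)|$. Put
\[
g(t)=\frac{\log M(t)-\lambda}{t^{1/2}}.
\]
Then there is a probability density $w$ on $(r,\infty)$ such that
\begin{equation}\label{maxineq}
\max_{0<t\le r}g(t)\le\int_r^\infty g(t)w(t)\,dt+\int_R^\infty g(t)w(t)\,dt
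\end{equation}
and, with an absolute constant $C$,
\begin{equation}\label{wbounds}
C^{-1}r^{1/2}t^{-3/2}\le w(t)\le Cr^{1/2}t^{-3/2}\log(et/r).
\end{equation}
\end{lemma}

\begin{proof}
Since $g(t)\to-\infty$ as $t\to0$, the maximum in \eqref{maxineq} is attained at some $\sigma\in(0,r]$. By Lemma~\ref{Kj}, $W(t)=L(\sigma,t)(t/\sigma)^{1/2}$ is a probability density on $(0,\infty)$. Subtract $\lambda$ from both sides of the inequality in that lemma, with $s=\sigma$. Using $\log m(t)\le\lambda$ for $t\le R$, and $m(t)\le M(t)$ for $t>R$, we obtain
\[
g(\sigma)\le\int_0^\infty gW+\int_R^\infty gW\le g(\sigma)\int_0^rW+\int_r^\infty gW+\int_R^\infty gW.
\]
This is \eqref{maxineq} with $w=W/\int_r^\infty W$.

For $t\ge\sigma$, the function $W(t)$ is comparable to $\sigma^{1/2}t^{-3/2}\log(et/\sigma)$, with absolute constants. So $\int_r^\infty W$ is comparable to $(\sigma/r)^{1/2}\log(er/\sigma)$. Now \eqref{wbounds} follows from
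\[
\log(er/\sigma)\le\log(et/\sigma)\le\log(er/\sigma)\log(et/r),\qfor t\ge r.\qedhere
\]
\end{proof}

We note two consequences of \eqref{wbounds}:
\begin{equation}\label{wcons}
\int_r^\infty\frac{w(t)}{t^{1/2}}\,dt\ge\frac1{Cr^{1/2}}\quad\text{and}\quad\int_R^\infty w(t)\,dt\le C\left(\frac rR\right)^{1/2}\log\frac{eR}r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}, parts (a)--(c)]
Since $c\le1$, there is $r_0$ such that for each $r>r_0$ we have $h(r)<h(s)$ for some $s\in(1,r)$. So the maximum of $h$ on any interval $[1,r]$ is attained in $[1,r_0]$. Thus $h$ is bounded on $[1,\infty)$, and Lemma~\ref{maxp} applies to~$f$.

Suppose that \eqref{prop} fails. By \eqref{equiv}, we can let $R\to\infty$ through values for which $\mt(R)\le R$. Define $g$ as in Lemma~\ref{maxp} with $\lambda=\log R$, and put $G=\sup_{t>0}g(t)$. Then
\[
0<G\le\sup\{h(t):M(t)\ge R\}.
\]
So $G=O(1)$, and $G\to0$ in case~(c).

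(a) We may take $\alpha=1$. Fix $c'\in(c,1)$ and $\Lambda>1$, and put $r=R/\Lambda$. For $t\ge r$, condition $\mathrm C(c,1)$ gives $s$ such that $M(s)>R/\Lambda$ and
\[
h(t)\le c\left(g(s)+s^{-1/2}\log\Lambda\right).
\]
Also,
\[
G\ge g(2s)\ge\frac{\log(M(2s)/M(s))-\log\Lambda}{(2s)^{1/2}}.
\]
As $f$ is transcendental, $M(2s)/M(s)\to\infty$ as $s\to\infty$. Hence $s^{-1/2}=o(G)$, uniformly in $t$. For large $R$ we therefore have $g(t)\le h(t)\le c'G$ for all $t\ge r$, and so $G=\max_{t\le r}g(t)$. Now \eqref{maxineq} and \eqref{wcons} give
\[
1\le c'+C\Lambda^{-1/2}\log(e\Lambda),
\]
which is false if $\Lambda$ was chosen large enough.

(b), (c) Put $r=R^{1/\alpha}$. For $t\ge r$, condition $\mathrm C(1,\alpha)$ gives $s<t$ with
\[
g(t)+t^{-1/2}\log R=h(t)\le g(s)\le G.
\]
Thus the maximum of $g$ on any interval $(0,T]$ is attained in $(0,r]$, so again $G=\max_{t\le r}g(t)$. By \eqref{maxineq} and \eqref{wcons},
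\[
G\le G-\frac{\log R}{Cr^{1/2}}+CG\left(\frac rR\right)^{1/2}\log(eR).
\]
Hence $1\le CGR^{1/\alpha-1/2}$. This is false for large $R$ if $\alpha>2$, and also if $\alpha=2$ and $G\to0$.
\end{proof}

\begin{corollary}\label{doubling}
If $f$ is a {\tef} and $M(4r)\le M(r)^2/r^\beta$ for all large $r$, where $\beta>2$, then \eqref{prop} holds.
\end{corollary}

\begin{proof}
The hypothesis says that $h(4r)\le h(r)-\frac12\beta r^{-1/2}\log r$. Hence, for large $s$,
\[
h(4^ks)\le h(s)-\beta(1-2^{-k})s^{-1/2}\log s.
\]
Fixing a large $k$, we obtain $\mathrm C(1,\alpha)$ for some $\alpha>2$.
\end{proof}

\section{Constructing polynomials that decrease quickly}\label{polys}

For odd $d$, let $V_d$ be the even polynomial of degree $d-1$ such that
\[
V_d(\sin\phi)=\frac{\sin d\phi}{d\sin\phi}.
\]
Its zeros $\pm\zeta_j$ are real, and
\begin{equation}\label{Vprod}
V_d(\zeta)=\prod_j\left(1-\zeta^2/\zeta_j^2\right),\quad\text{where}\quad\sum_j\zeta_j^{-2}=\frac{d^2-1}6.
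\end{equation}
Since $V_d(\sin\phi)$ is an average of exponentials $e^{ik\phi}$ with $|k|<d$, and $|\sin d\phi|\le e^{d|\im\phi|}$, we have
\begin{equation}\label{Vbound}
|V_d(\zeta)|\le e^{d|\im\phi|}\min\left\{1,\frac1{d|\zeta|}\right\},\qfor\zeta=\sin\phi.
\end{equation}
Here $|\im\phi|\le\arsinh|\zeta|\le2\arsinh|\zeta|^{1/2}$. Also, $|\im\phi|\le2|\im\zeta|$ if $|\zeta|\le1/2$.

Products of these polynomials give \emph{fast decreasing polynomials}, a notion studied by Ivanov and Totik \cite{IT}. We need an explicit version with estimates off the real axis.

\begin{lemma}\label{fast}
For $R>0$ and $J,\mu\in\N$, put
\[
q(z)=\prod_{j=1}^JV_{9^j}(z/R)^{3^{J-j}\mu},\quad x=\frac R{9^J},\quad D=\frac{2\mu R}x,\quad\eta=\frac\mu{6x^{1/2}}.
\]
Let $\chi(t)=1$ for $t\ge3x$ and $\chi(t)=0$ otherwise. Then $q$ has only real zeros, $\deg q\le D$, and
\begin{itemize}
\item[(a)] $|q|\le1$ on $[-R,R]$;
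\item[(b)] $\left|\log|q(z)|\right|\le\mu|z|^2/x^2$, for $|z|\le x$;
\item[(c)] $\log|q(z)|\le2D|\im z|/R-\eta|z|^{1/2}\chi(|z|)$, for $|z|\le R/2$;
\item[(d)] $\log|q(z)|\le2D\arsinh(|z|/R)^{1/2}$, for all $z$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\sum_j9^j3^{J-j}\mu\le D$, so the degree bound, (a), (d), and (c) for $|z|<3x$ follow from \eqref{Vbound}. If $3x\le|z|\le R/2$, choose $j\in\{1,\dots,J\}$ with $3\le9^j|z|/R<27$. For this factor, the minimum in \eqref{Vbound} contributes at most
\[
-3^{J-j}\mu\log3\le-\mu\left(\frac{|z|}{27x}\right)^{1/2}
\]
to $\log|q(z)|$, which proves (c). Finally, \eqref{Vprod} gives $\left|\log|V_d(\zeta)|\right|\le d^2|\zeta|^2/3$ for $|\zeta|\le1/d$, and (b) follows on summing over~$j$.
\end{proof}

\section{Proof of Example~\ref{ex}}\label{exproof}

Fix $K>1$, $\alpha\in(1,2)$ and $\beta$ with $1/2<\beta<\min\{1/\alpha,2/3\}$. The example is an infinite product of polynomials, supplied by the next lemma. In each of them, a Chebyshev polynomial keeps $f$ small on a long negative interval, and a factor $q$ from Lemma~\ref{fast} makes $h$ fall slightly.

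\begin{lemma}\label{step}
Let $P$ be a real polynomial of degree $N\ge5$, where $1/2+1/(2N)<\beta$. There is a constant $C_1\ge1$ with the following property. For large $n\in\N$, define $a$ and $R$ by
\[
R=n^2a=C_1a^N.
\]
Then there is a real polynomial $Q$ with only real zeros such that $Q(0)=1$, $Q\to1$ locally uniformly as $n\to\infty$, $n\le\deg PQ\le2n$, and
\begin{equation}\label{Qsmall}
\log|Q(z)|\le2|z|^{1/4}+1,\qfor|z|\le a^2.
\end{equation}
Moreover, if $f$ is entire and $e^{-1}|PQ|\le|f|\le e|PQ|$ for $|z|\le R^2$, then
\begin{itemize}
\item[(a)] $\mt(R)\le R$;
\item[(b)] $h(r)\le4a^{-1/2}$ for $a^2\le r\le R^2$, and $h(t)\ge t^{-1/N}$ for some $t\ge a$;
\item[(c)] for each $r\in[a^2,R^2]$, there is $s<r$ satisfying \eqref{cond} with $c=1$, and there is $s<r$ satisfying \eqref{condK} with $c=1-1/K$.
\end{itemize}
\end{lemma}

\begin{proof}
Asymptotic statements refer to $n\to\infty$, and constants may depend on $P,K,\alpha$ and $\beta$. Put $H=2a^{-1/2}=2nR^{-1/2}$. The Chebyshev polynomial $T_n$ satisfies
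\[
T_n(1+2z/R)=\cosh\left(2n\arsinh\sqrt{z/R}\,\right)=\prod_{j=1}^n\left(1+\frac z{\tau_j}\right),\quad\tau_j=R\sin^2\frac{(2j-1)\pi}{4n}.
\]
Here $\sum1/\tau_j=2/a$, and $a/4\le\tau_j\le N^2\pi^2a/4$ for $j\le N$. Put
\[
S(z)=\prod_{j=N+1}^n(1+z/\tau_j)\quad\text{and}\quad Q=Sq,
\]
where $q$ is given by Lemma~\ref{fast} with $\mu=\lceil(\log R)^2\rceil$ and with $J$ chosen so that $R^\beta\le x<9R^\beta$. Also put $s_1=x/\mu^{1/2}$. By the choice of $\beta$ and $N$,
\[
D=o(n),\quad\eta=o(H),\quad x^{3/2}=o(R)\quad\text{and}\quad a^2<R^{1/2}<s_1.
\]
The stated properties of $Q$ follow from \eqref{Vprod}, Lemma~\ref{fast}(b) and the estimate $|S(z)|\le\exp(H|z|^{1/2})$.

We first prove (a). For $0\le t\le R$ we have
\[
|S(-t)|\le C(1+t/a)^{-N},
\]
where $C$ depends only on $N$. Indeed, for $t\ge2\tau_N$ this holds because $|T_n|\le1$ on $[-1,1]$, and for $t\le2\tau_N$ because $Ht^{1/2}$ is bounded. Since $|P(-t)|\le C(1+t)^N$ and $|q(-t)|\le1$, we get $|f(-t)|\le Ca^N$, with $C$ depending only on $P$. Taking $C_1$ at least as large as this constant gives~(a).

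Next we estimate $M$. For $|z|=t\ge a$,
\begin{equation}\label{PS}
\log|P(z)|+\log S(t)=\log R+2n\arsinh\sqrt{t/R}+O(1).
\end{equation}
Take $z=t\le s_1$. Then $|\log|q(t)||\le1$ and $n(t/R)^{3/2}=o(1)$. So there is a constant $C_2\ge0$ such that
\begin{equation}\label{lower}
\log M(s)\ge\log R+Hs^{1/2}-C_2,\qfor a\le s\le s_1.
\end{equation}

We claim that
\begin{equation}\label{upper}
h(r)\le H\left(1-\frac1{40}\min\left\{\frac rR,1\right\}\right)+\frac{2\log R}{r^{1/2}}-\eta\chi(r),\qfor a^2\le r\le R^2.
\end{equation}
If $y=r/R\ge1/2$, then \eqref{PS} and Lemma~\ref{fast}(d) give
\begin{equation}\label{far}
h(r)\le(1+o(1))H\,\frac{\arsinh\sqrt y}{\sqrt y}.
\end{equation}
The last fraction is less than $0.94$, so \eqref{upper} holds in this case.

Now let $a^2\le r\le R/2$ and $z=re^{i\theta}$, where $|\theta|\le\pi$. We have
\[
\frac{|1+z/\tau_j|^2}{(1+r/\tau_j)^2}=1-\frac{4r\tau_j}{(r+\tau_j)^2}\sin^2\frac\theta2.
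\]
At least $n(r/R)^{1/2}/\pi-1$ of the $\tau_j$ lie in $[r/4,r]$, and all of these have $j>N$. Hence
\[
\log|S(z)|\le\log S(r)-c_1\theta^2Hr^{1/2},
\]
with an absolute constant $c_1>0$. This decay absorbs the growth of $q$ off the real axis, because
\[
\frac{2Dr|\theta|}R-c_1\theta^2Hr^{1/2}\le\frac{D^2}{4c_1n^2}\,Hr^{1/2}\,\frac rR=o(1)\,Hr^{1/2}\,\frac rR.
\]
Also, $2n\arsinh\sqrt{r/R}\le Hr^{1/2}(1-r/(10R))$. Combining these estimates with \eqref{PS} and Lemma~\ref{fast}(c) proves \eqref{upper}.

In particular,
\begin{equation}\label{crude}
h(r)\le H\left(1+a^{-1/2}\log R\right)\le2H,\qfor a^2\le r\le R^2.
\end{equation}
By \eqref{lower} and the inequalities $a^N\le R\le s_1^2$, we also have $h(s_1)\ge H\ge s_1^{-1/N}$. This proves~(b).

We now verify \eqref{cond} with $c=1$. If $a^2\le r\le3x$, take $s=a$. By \eqref{lower} and \eqref{crude},
\[
\frac{\log(M(a)/r^\alpha)}{a^{1/2}}\ge\frac H2\left((1-\alpha\beta)\log R-O(1)\right)\ge2H\ge h(r).
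\]
If $3x\le r\le R^2$, take $s=s_1$. Since $\eta s_1^{1/2}=\mu^{3/4}/6\ge6\log R$, we deduce from \eqref{lower} and \eqref{upper} that
\[
\frac{\log(M(s_1)/r^\alpha)}{s_1^{1/2}}\ge H-\frac{4\log R}{s_1^{1/2}}\ge H+\frac{2\log R}{s_1^{1/2}}-\eta\ge h(r).
\]

Finally, we verify \eqref{condK} with $c=1-1/K$. Given $r\in[a^2,R^2]$, define $s$ by
\[
Hs^{1/2}=\max\{2,\,K\log r-\log R+C_2\}.
\]
Then $a\le s<a^2$, and \eqref{lower} gives $M(s)\ge r^K$ and $h(s)\ge H$. If $s=a$, then $h(s)\ge\frac12H(\log R-C_2)$, and \eqref{crude} suffices. If $r\ge R\log R$, then $h(r)=o(H)$ by \eqref{far}, which also suffices. In the remaining case,
\[
\left(1-\frac1K\right)h(s)\ge\frac{H(K-1)\log r}{K\log r-\log R+C_2}\ge H\left(1+\frac{\log(R/r)-C_2}{(K-1)\log r}\right).
\]
For $r\le Re^{-C_2-1}$, the right side is at least $H(1+1/((K-1)\log R))$, which exceeds $h(r)$ by \eqref{crude}. For $Re^{-C_2-1}\le r\le R\log R$, it equals $H(1+o(1))$, which exceeds $h(r)$ by \eqref{upper}.
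\end{proof}

\begin{proof}[Proof of Example~\ref{ex}]
Put $R_0=1$ and $P_1(z)=(1+z)^N$, with $N$ as in Lemma~\ref{step}. Given $P_k$, apply the lemma with $P=P_k$ to obtain $n_k,a_k,R_k$ and $Q_k$, and put $P_{k+1}=P_kQ_k$. We take $n_k>\deg P_k$ so large that $a_k\ge4R_{k-1}$ and
\[
|Q_k(z)-1|\le4^{-k},\qfor|z|\le R_{k-1}^2.
\]
Then $f=P_1\prod_{k\ge1}Q_k$ is a real {\tef} with only real zeros, and $e^{-1}|P_kQ_k|\le|f|\le e|P_kQ_k|$ for $|z|\le R_k^2$. So $\mt(R_k)\le R_k$ for all $k$, and \eqref{prop} fails. Both of the required growth conditions hold for $r\in[a_k^2,R_k^2]$, by Lemma~\ref{step}(c).

Now let $R_{k-1}^2\le r\le a_k^2$, with $k$ large. We have $P_k(0)=1$, the zeros of $P_k$ have modulus at least $1$, and $\deg P_k\le2n_{k-1}\le r^{1/4}$. So, by \eqref{Qsmall},
\[
\log M(r)\le r^{1/4}\log(1+r)+2r^{1/4}+2\le r^{1/3},
\]
that is, $h(r)\le r^{-1/6}$. With $s=r^{1/4}$ we have $h(s)\ge r^{-1/8}$ and $\log M(s)/\log r\to\infty$. Hence both conditions hold for these $r$ as well.

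The bound $h(r)\le r^{-1/6}$ and Lemma~\ref{step}(b) show that $h(r)\to0$. Since $\deg P_k\to\infty$, Lemma~\ref{step}(b) also shows that $f$ has order exactly $1/2$.
\end{proof}

\section{Proof of Theorem~\ref{regular}}\label{regproof}

We use two standard facts about a slowly varying function $\ell$; see \cite[Sections~1.3 and~1.5]{BGT}. First, $\ell(yr)\le2y^{1/4}\ell(r)$ for $y\ge1$ and large $r$. Second, $\ell\sim\ell_1$ for some positive $C^1$ function $\ell_1$ such that $t\ell_1'(t)/\ell_1(t)\to0$.

\begin{proof}[Proof of Theorem~\ref{regular}]
Clearly (a) implies (b).

Suppose that (c) holds, that $h\sim\ell$, and that $\mt(R)\le R$ for an unbounded set of $R$. Fix $\Lambda>1$ and apply (c) at $R/\Lambda^2$. This gives $s<r\le R/\Lambda^2$ with $\Phi(s)\ge(1-o(1))\log R$ and $\ell(r)\le c\,\ell(s)$; in particular $s\to\infty$. Apply Lemma~\ref{maxp} with $\lambda=\log R$, and with $\Lambda r$ and $\Lambda^2r$ in place of $r$ and $R$. The left side of \eqref{maxineq} is at least
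\[
g(\Lambda s)\ge\left(1-\Lambda^{-1/2}-o(1)\right)\ell(s).
\]
By \eqref{wbounds} and dominated convergence, $\int|h(t)/\ell(r)-1|\,w(t)\,dt\to0$. Since $g\le h$, the right side of \eqref{maxineq} is therefore at most
\[
\left(1+C\Lambda^{-1/2}\log(e\Lambda)+o(1)\right)\ell(r).
\]
As $c<1$, this is a contradiction for large $\Lambda$. So (c) implies (a).

Now suppose that (c) fails. Then there are $R_k\to\infty$ such that, if $s_k$ is defined by $s_k^{1/2}\ell_1(s_k)=2\log R_k$, then
\[
\ell_1(s)\le(1+o(1))\ell_1(r),\quad\text{uniformly for }s_k\le s\le r\le R_k.
\]
We may assume that $s_k<R_k$ and $s_{k+1}>eR_k$. Put $\delta_k=(\log R_k)^{-2}$ and define
\[
\ell_2(t)=(t/s_k)^{\delta_k}\max_{s_k\le\tau\le t}\ell_1(\tau),\qfor s_k\le t\le R_k.
\]
Put $\ell_2=\ell_1$ outside the intervals $[s_k,eR_k)$, and interpolate $\log(\ell_2/\ell_1)$ linearly in $\log t$ on $[R_k,eR_k]$. Then $\ell_2\sim\ell$ and $\ell_2$ is locally Lipschitz. Apart from a null set, the function $\eps(t)=t\ell_2'(t)/\ell_2(t)$ tends to $0$ and satisfies $\eps(t)\ge\delta_k$ on $[s_k,R_k]$. By making $\ell_2$ constant on a suitable interval $(0,t_0]$, and discarding finitely many $k$, we may assume that $|\eps|\le1/4$ on $(0,\infty)$.

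The function $\nu(t)=t^{1/2}\ell_2(t)/\pi$ is increasing. Put
\[
f(z)=\prod_{j\ge1}\left(1+\frac z{\nu^{-1}(j)}\right).
\]
By dominated convergence,
\[
\log M(r)=\int_0^\infty\frac{r\lfloor\nu(t)\rfloor}{t(t+r)}\,dt\sim\Phi(r).
\]
We show that $f$ does not satisfy \eqref{prop}, by comparing $\log|f(-t)|$ with
\[
u(t)=\int_0^\infty\log|1-t/\tau|\,d\nu(\tau).
\]

For fixed $t$, the function $\phi(y)=\log|1-t/\nu^{-1}(y)|$ decreases for $y<\nu(t)$ and increases for $y>\nu(t)$. Also, $\phi(y)\ge\log(|y-\nu(t)|/\max\{y,\nu(t)\})$, because $\tau\nu'(\tau)\le\nu(\tau)$. So, with $p=\lfloor\nu(t)\rfloor$,
\begin{equation}\label{discrete}
\log|f(-t)|=\sum_{j\ge1}\phi(j)\le u(t)-\int_p^{p+1}\phi(y)\,dy\le u(t)+\log(1+\nu(t))+C.
\end{equation}

Next, put $\kappa(y)=\log|(\sqrt y+1)/(\sqrt y-1)|>0$. This function is locally integrable, and $\kappa(y)\le C\min\{y,1/y\}^{1/2}$ for $y\notin(1/2,2)$. As a function of $\tau$,
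\[
\tau^{1/2}\log|1-t/\tau|+t^{1/2}\kappa(\tau/t)
\]
is a continuous primitive of $\frac12\tau^{-1/2}\log|1-t/\tau|$. It vanishes at $0$ and is $O(\tau^{-1/2})$ at $\infty$. Integration by parts therefore gives
\begin{equation}\label{uform}
u(t)=-\frac{t^{1/2}}\pi\int_0^\infty\kappa(\tau/t)\,\eps(\tau)\ell_2(\tau)\,\frac{d\tau}\tau.
\end{equation}
By dominated convergence, $u(t)=o(\nu(t))$ as $t\to\infty$. Hence $u(t)\le o(\log R_k)$, uniformly for $t\le2s_k$.

Now let $2s_k\le t\le R_k':=R_k/(\log R_k)^9$. We estimate the contributions to \eqref{uform} from three ranges of $\tau$.
\begin{itemize}
\item The range $\tau\le s_k$ contributes at most $C\int_0^{s_k}|\eps(\tau)|\nu(\tau)\,d\tau/\tau=o(\log R_k)$.
\item The range $s_k\le\tau\le R_k$, which contains $[t,2t]$, contributes at most $-\delta_k\nu(t)/C$.
\item The range $\tau\ge R_k$ contributes at most $C\nu(t)(t/R_k)^{1/4}=o(\delta_k\nu(t))$.
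\end{itemize}
So $u(t)\le o(\log R_k)$, uniformly for all $t\le R_k'$. By \eqref{discrete},
\[
\log\mt(R_k')\le\left(\tfrac12+o(1)\right)\log R_k<\log R_k',
\]
for large $k$. Thus (b) fails.
\end{proof}

\begin{proof}[Proof of the final statement of Theorem~\ref{main}]
If $c=1$ and $\alpha<2$, then Example~\ref{ex} gives the required function.

If $\alpha<1$, choose $K>1$ so close to $1$ that $1-1/K\le c(1-\alpha/K)$. Then \eqref{condK}, with constant $1-1/K$, implies \eqref{cond}. So Example~\ref{ex} applies again.

If $c>1$, then Theorem~\ref{regular} gives a real entire function with only negative zeros and $h(r)\sim1/\log^*r$ for which \eqref{prop} fails. This function satisfies \eqref{cond} with $s=r/2$, for every $\alpha$ and all large~$r$.
\end{proof}

\section{Proof of Theorem~\ref{general}}\label{genproof}

The sufficiency uses the following estimate of Beurling \cite[p.~95]{B}, in the form given in \cite[Lemma~2.1]{NRS2}. If $u$ is subharmonic in $\C$ and $\inf_{|z|=t}u\le0$ for $s\le t\le r$, then $\max_{|z|=r}u\ge\frac12(r/s)^{1/2}\max_{|z|=s}u$.

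Suppose that $\Phi/b\le\log M\le b\Phi$ for large arguments, and that $\mt(R)\le R$, where $R$ is large. Let $s<r\le R$ and $\Phi(s)\ge2b\log R$. Taking $u=\log|f/R|$ gives $h(r)\ge\frac14h(s)$, and so
\[
\Phi(r)/r^{1/2}\ge(4b^2)^{-1}\Phi(s)/s^{1/2}.
\]
Thus the condition in Theorem~\ref{general} implies \eqref{equiv}.

Conversely, suppose that the condition fails. After multiplying $\Phi$ by a constant, we have a number $A\ge1$ and an unbounded set $\mathcal R$ such that, for $R\in\mathcal R$,
\begin{equation}\label{quasi}
\frac{\Phi(s)}{s^{1/2}}\le A\,\frac{\Phi(r)}{r^{1/2}},\qfor\sigma\le s\le r\le R,\quad\text{where }\Phi(\sigma)=\tfrac14\log R.
\end{equation}
Note that $\sigma\to\infty$ and $\sigma=o(R)$ as $R\to\infty$.

Let $\mathcal F$ be the class of entire functions $F$ with non-negative Taylor coefficients such that $\log F(t)\sim\Phi(t)$. A theorem of Clunie \cite{C} states that each increasing convex function of $\log r$ that is not $O(\log r)$ is asymptotic to $\log M(r)$ for some entire function. For functions of finite order, it is classical that $\log M(r)$ is asymptotic to the logarithm of the maximum term of the Taylor series. So we may replace the coefficients by their moduli, and $\mathcal F$ is not empty.

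\begin{lemma}\label{modify}
There is $B>0$, depending only on $A$, with the following property. For each $F\in\mathcal F$ there is $t_0(F)$ and, for large $R\in\mathcal R$, there is $F_R\in\mathcal F$ such that
\begin{itemize}
\item[(a)] $|F_R(-t)|\le2R^{1/2}$, for $0\le t\le R/e^2$;
\item[(b)] $\frac12\Phi(t)\le\log F_R(t)\le B\Phi(t)$, for $t\ge t_0(F)$;
\item[(c)] $F_R\to F$ locally uniformly as $R\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $F(z)=F(0)+\sum_p(z/b_p)^p$, where the sum is over those $p\ge1$ for which the coefficient is not zero. Then $b_p\to\infty$ and
\begin{equation}\label{terms}
p\log(t/b_p)\le\log F(t),\qfor t>0;\quad\text{in particular, }p\le\log F(eb_p).
\end{equation}
For large $R\in\mathcal R$, we have $F(\sigma)\le R^{1/2}$, and \eqref{quasi} holds with $\log F$ and $2A$ in place of $\Phi$ and $A$.

If $b_p>R/e$, put $\psi_p=1$. Otherwise, put $\sigma_p=\max\{\sigma,b_p\}\le R/e$, let $d$ be the least odd integer with $d\ge(2R/\sigma_p)^{1/2}$, and put
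\[
\psi_p(z)=V_d\left(\sqrt{-z/R}\,\right)^2.
\]
This polynomial has positive coefficients, $\psi_p(0)=1$ and $d\le4(R/\sigma_p)^{1/2}$. By \eqref{Vprod} and \eqref{Vbound}, we have $t|\psi_p(-t)|\le\sigma_p/2$ for $0\le t\le R$, and
\begin{equation}\label{psi}
\frac{\psi_p'(t)}{\psi_p(t)}\le\frac6{\sigma_p}\quad\text{and}\quad\log\psi_p(t)\le2d\arsinh\sqrt{t/R},\qfor t\ge0.
\end{equation}
Define
\[
F_R(z)=F(0)+\sum_p\left(\frac{z\,\psi_p(z)}{b_p\,\psi_p(b_p)}\right)^p.
\]
Since $F_R-F$ is a polynomial, $F_R\in\mathcal F$.

For fixed $p$, we have $\psi_p\to1$ locally uniformly as $R\to\infty$. Also, the $p$-th term has modulus at most $2^{-p}$ for $|z|\le b_p/2$. This proves~(c).

Let $z=-t$, where $0\le t\le R/e^2$. The $p$-th term has modulus at most $e^{-p}$ if $b_p>R/e$. Otherwise its modulus is at most $2^{-p}(\sigma_p/b_p)^p\le2^{-p}R^{1/2}$. This proves~(a).

At $z=t>0$, the terms with $b_p\le t$ have not been decreased. So $F_R(t)$ is at least the maximum term of $F$ at $t$ whenever that term exceeds $1$, and this gives the lower bound in (b).

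The terms with $b_p\ge t$ have not been increased. So for the upper bound it is enough to show that
\begin{equation}\label{claim}
p\log\frac{\psi_p(t)}{\psi_p(b_p)}\le C\log F(t),\qfor t>b_p\text{ and }b_p\le R/e,
\end{equation}
where $C$ depends only on $A$. If $t\le e\sigma_p$, then the left side is at most $6ep\log(t/b_p)$, by \eqref{psi}, and \eqref{claim} follows from \eqref{terms}. If $e\sigma_p\le t\le R$, then \eqref{psi}, \eqref{terms} and \eqref{quasi} give
\[
p\log\psi_p(t)\le2pd\,(t/R)^{1/2}\le8(t/\sigma_p)^{1/2}\log F(e\sigma_p)\le C\log F(t).
\]
In particular, $2pd\le C\log F(R)$. So, for $t\ge R$,
\[
p\log\psi_p(t)\le C\left(1+\log(t/R)\right)\log F(R).
\]
By \eqref{quasi}, $\log F(R/(16A^2))\le\frac12\log F(R)$. Since $\log F(t)$ is convex in $\log t$, it follows that
\[
\log F(t)\ge\left(1+\frac{\log(t/R)}{2\log(16A^2)}\right)\log F(R),\qfor t\ge R.
\]
This completes the proof of \eqref{claim}.
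\end{proof}

To finish the proof of Theorem~\ref{general}, take $F_1\in\mathcal F$ and $R_0=1$. Given $F_k$ and $R_{k-1}$, put $t_k=\max\{t_0(F_k),R_{k-1}\}$. Choose $R_k\in\mathcal R$ so large that $R_k>t_k+1$ and the function $F_{k+1}=(F_k)_{R_k}$ satisfies
\[
|F_{k+1}(z)-F_k(z)|\le2^{-k},\qfor|z|\le t_k.
\]
Then $f=\lim F_k$ is entire with non-negative coefficients, and $|f-F_{k+1}|\le1$ for $|z|\le t_{k+1}$. Lemma~\ref{modify}(b), applied on each interval $[t_k,t_{k+1}]$, shows that $\log M(r,f)\asymp\Phi(r)$. By Lemma~\ref{modify}(a),
\[
\mt(R_k/e^2)\le2R_k^{1/2}+1\le R_k/e^2,
\]
for large $k$. Hence $f$ does not satisfy \eqref{prop}. \qed

\end{document}
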